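\documentclass[leqno]{amsart}
\usepackage{amssymb}
\newtheorem{stuff}{Stuff}[section]
\newtheorem{theorem}[stuff]{\sl Theorem}
\newtheorem{proposition}[stuff]{\sl Proposition}
\newtheorem{lemma}[stuff]{\sl Lemma}
\newtheorem{corollary}[stuff]{\sl Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\codim}{codim}
\let\cal\mathcal
\newcommand\PP{{\mathbb P}}
\newcommand\CC{{\mathbb C}}
\newcommand\OO{{\mathcal O}}
\numberwithin{equation}{section}

\begin{document}
\title{Quiver moduli spaces with positive second Chern character}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The positivity of the first Chern class forces a projective manifold to
contain many rational curves. De Jong and Starr \cite{dJS1,dJS2} proposed
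a similar condition for rational surfaces. One says that $\ch_2(X)$ is
{\em positive} if $\ch_2(T_X)\cdot S>0$ for every surface $S\subset X$,
and a Fano manifold with this property is called {\em $2$-Fano}. Examples
are scarce. Araujo and Castravet \cite{AC1,AC2} began their
classification, and asked whether a $2$-Fano manifold must have Picard
number one.

The classification is known for manifolds of large index \cite{AC2}, and
for homogeneous and horospherical manifolds of Picard number one
\cite{A1,AC3}. In higher Picard number, most of the work concerns the
conjecture that projective spaces are the only toric $2$-Fano manifolds.
It was checked up to dimension eight in \cite{SSS}, and under assumptions
on the minimal rational curves in \cite{A2}.

In this paper we solve the classification problem, and answer the question
on the Picard number, for all projective fine moduli spaces of quiver
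representations. They include the flag varieties of type $A$, the quiver
flag varieties, the Kronecker moduli spaces and the smooth polygon spaces.
Among them are Fano manifolds of arbitrarily large Picard number
\cite{FRS}, many of which have no torus action. The result (theorem
\ref{thm:main}) needs no assumption on the canonical class:

\smallskip
\noindent{\it A projective fine quiver moduli space of dimension at least
two has positive $\ch_2$ if and only if it is isomorphic to $\PP^n$,
$Gr(k,2k)$ or $Gr(k,2k+1)$.}
\smallskip

\noindent The question for arbitrary Fano manifolds is not settled here.

The strategy comes from a computation of the kind made for projective
bundles in \cite{dJS1}. Let $P$ be the bundle of lines in
$\OO\oplus\OO(-b_1)\oplus\dots\oplus\OO(-b_m)$ over $\PP^1$, with
$0\leq b_1\leq\dots\leq b_m$. The scroll $S$ spanned by the first two
summands satisfies
\begin{equation*}\tag{$\star$}
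\ch_2(T_P)\cdot S=\frac{m+1}{2}\,b_1-(b_1+\dots+b_m)\leq 0.
\end{equation*}
Extensions of representations produce projective bundles which map to the
moduli space, but these maps are only rational. The main work is to show
that resolving their base points can only lower $\ch_2$. This is not
formal, because an unstable representation may have many endomorphisms. It
does hold for extensions of minimal degree, which play the role of
Batyrev's centered primitive collections \cite{Ba} in the toric arguments
of \cite{A2}.

Section \ref{sct:background} collects the facts about quivers that we
need. In section \ref{sct:minimal} we choose the extensions of minimal
degree, and prove (proposition \ref{prop:brick}) that the general member
of each unstable component which they meet has only scalar endomorphisms.

Section \ref{sct:surfaces} deduces from this the basic estimate
(proposition \ref{prop:loss}): each base point lowers $\ch_2$ by at least
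$3/2$.

The last two sections apply the estimate. In section \ref{sct:first} we
show that, when $\ch_2$ is positive, one of the two terms of a minimal
extension is rigid. In section \ref{sct:second} we use this term to
construct a Grassmannian, and we identify it with the moduli space.

\section{Background on quiver moduli}\label{sct:background}

We work over $\CC$, with a finite quiver $Q$ without oriented cycles. For
two representations $M,N$, the spaces $\Hom(M,N)$ and $\Ext(M,N)$ are the
kernel and the cokernel of the standard map
$$
C^0(M,N)=\bigoplus_x\Hom(M_x,N_x)\longrightarrow
C^1(M,N)=\bigoplus_{x\to y}\Hom(M_x,N_y).
$$
We denote their dimensions by $\hom$ and $\ext$. The Euler form
$\langle M,N\rangle=\hom(M,N)-\ext(M,N)$ depends only on the dimension
vectors, and we put $(a,b)=\langle a,b\rangle+\langle b,a\rangle$. We
shall often use that $\Ext$ is right exact in both variables. A
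representation $M$ is a {\em brick} if $\End(M)=\CC$, and is
{\em exceptional} if moreover $\Ext(M,M)=0$.

We quote three results.

(K1) The dimension vectors of the indecomposable representations are the
positive roots. Those with $\langle a,a\rangle\leq0$, called imaginary, are
the ones whose Weyl orbit consists of positive vectors. Each of them is
conjugate to a vector with connected support which has non-positive
product with all simple roots \cite{Ka}.

(K2) The general representation of a given dimension is a direct sum of
bricks, with no extensions between different summands \cite{Ka,Sc}.

(HR) If $M,N$ are indecomposable and $\Ext(N,M)=0$, every non-zero map
$M\to N$ is injective or surjective \cite[lemma 4.1]{HR}.

\begin{lemma}\label{lm:roots}
Let $0\to I\to A\to C\to0$ be exact, with $I$ and $A$ bricks,
$\ext(C,I)=1$ and $\langle I,C\rangle>0$. Then $I$ or $C$ is exceptional.
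\end{lemma}

\begin{proof}
As $A$ is a brick, $\Hom(C,A)=0$. Hence $\Hom(C,I)=0$, and $\End(C)$
injects into $\Ext(C,I)$. So $C$ is a brick, and the dimension vectors
satisfy $\langle c,i\rangle=-1$ and $(i,c)\geq0$.

If neither $I$ nor $C$ is exceptional, then $i$, $c$ and $a=i+c$ are
imaginary roots. Apply to all three an element of the Weyl group which
puts $a$ in the position described in (K1). The vectors $i,c$ stay
positive, so $t_x:=i_x/a_x\in[0,1]$ on the support of $a$. Summing over
this support, with $\alpha_x$ the simple roots, we have
$$
(i,c)=\sum_x(a,\alpha_x)\,a_xt_x(1-t_x)-\sum_{x\to y}a_xa_y(t_x-t_y)^2.
$$
Since $(i,c)\geq0$, all the $t_x$ are equal. The original vectors $i,c$
are therefore proportional, which contradicts
$\langle i,c\rangle\neq\langle c,i\rangle$.
\end{proof}

Fix a dimension vector $d$ and an integral linear form $\theta$ with
$\theta(d)=0$. Let $R$ be the vector space of representations of dimension
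$d$, with its action of $G=\prod GL(d_x)/\CC^*$. A point $M\in R$ is stable
(semi-stable) if $\theta(W)>0$ ($\geq0$) for every subrepresentation
$0\neq W\neq M$. We assume that $d$ is indivisible, and that the stable
locus $R^s$ is non-empty and equal to the semi-stable one. The quotient
$X=R^s/G$ is what we call a {\em projective fine quiver moduli space}. By
\cite{Ki} it is smooth and projective, and carries a universal family. The
semi-invariants whose weights are multiples of $\theta$ define an ample
line bundle $L$ on it. We assume throughout that $\dim X\geq2$.

Dualizing the representations replaces $(Q,\theta)$ by
$(Q^{\rm op},-\theta)$ and leaves $X$ unchanged. We shall refer to this as
{\em duality}.

For $0<w<d$, the pairs $(U,W)$, where $U\in R$ and $W\subset U$ has
dimension $w$, form a vector bundle over a product of Grassmannians. Its
image $R_w\subset R$ is closed and irreducible. The cokernel of the
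differential of the projection at $(U,W)$ is $\Ext(W,U/W)$, and its kernel
is $\Hom(W,U/W)$ (see \cite{Sc}). Therefore
\begin{equation}\label{eq:codim}
\ext(W,U/W)\geq\codim R_w,
\end{equation}
with equality for the general pair. Call $w$ {\em generic} if $R_w=R$. If
$w$ is not generic, then $\Ext(W,W')\neq0$ for all $W,W'$ of dimensions
$w,d-w$, as one sees by taking $U=W\oplus W'$. By generic smoothness there
is a dense invariant open set $R^\circ\subset R^s$ such that
$\Ext(W,M/W)=0$ whenever $W\subset M\in R^\circ$.

A {\em family} $\cal M$ over a variety is a representation of $Q$ in vector
bundles, and a {\em subfamily} is given by subbundles. A family is stable
if all its fibres are. Over the locus of stable fibres, the classifying
map $g$ satisfies $g^*L=\bigotimes(\det\cal M_x)^{\theta_x}$, and there is
an exact sequence
\begin{equation}\label{eq:tangent}
0\to\OO\to C^0(\cal M,\cal M)\to C^1(\cal M,\cal M)\to g^*T_X\to0.
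\end{equation}
Over $\PP^1$ we put $\deg\cal M=\sum\theta_x\deg\cal M_x$. If the general
fibre is stable, $g$ extends to $\PP^1$ and gives a stable family
isomorphic to $\cal M$ over a dense open set. Its degree is at most
$\deg\cal M$, since it is obtained by removing the common zeros of the
semi-invariants. Subfamilies are carried over to it by saturation.

\section{The extensions of minimal degree}\label{sct:minimal}

We first adjust $\theta$, so that the extensions of minimal degree really
move. The proof splits the bundle attached to a rational curve in the
quotient, a technique used in \cite[section 4]{Ha} and in the theory of
quasimaps \cite{CKM}.

\begin{lemma}\label{lm:normalize}
Without changing the stable and the semi-stable loci, we may assume that:

{\rm (i)} $\theta$ takes distinct, non-zero values on the vectors $0<w<d$;

{\rm (ii)} the generic vector $e$ with smallest $\theta(e)$ satisfies
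$\langle d-e,e\rangle\leq-2$.
\end{lemma}

\begin{proof}
We may replace $\theta$ by any $\theta'$ for which the points of $R^s$ are
stable. Indeed, $X$ is then open and closed in the irreducible moduli space
for $\theta'$, so it is the whole of it.

Let $\phi$ be an equation of the divisorial part of $R\setminus R^s$. It is
a semi-invariant, of some weight $\chi$. If $W\subset M\in R^s$, then
$\chi(W)\geq0$ because $\phi(M)\neq0$. If $\chi(W)=0$, then moreover
$\phi(W\oplus M/W)\neq0$.

There is a generic $w$ with $\chi(w)=0$. To see it, take a non-constant map
$\PP^1\to X$ which meets the image of $R^\circ$, and twist the
corresponding family $\cal M$ so that its bundles are globally generated.
The summands of degree $\geq j$ form a subfamily, whose dimension vector
$w_j$ is generic, or equal to $0$ or $d$. Since $\phi$ vanishes nowhere on
the family,
$$
\sum_{j\geq1}\chi(w_j)=\sum_x\chi_x\deg\cal M_x=0,
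\quad\text{while}\quad\sum_{j\geq1}\theta(w_j)=\deg\cal M>0.
$$
So one of the $w_j$ will do.

Now add to $\theta$ a large multiple of $\chi$, and perturb the result
slightly so that (i) holds; this is possible because $d$ is indivisible.
Then $\chi(e)=0$. Take $E\subset M\in R^\circ$ of dimension $e$, and
$F=M/E$. As $M$ is a brick, $\Hom(F,E)=0$ and $\Ext(F,E)\neq0$. Suppose
that $\ext(F,E)=1$. The map $(\gamma,E',F')\mapsto\gamma(E'\oplus F')$,
with $\gamma\in G$, has differential of corank $\ext(E,F)+\ext(F,E)=1$ at
$(1,E,F)$. Its image is unstable, so $E\oplus F$ lies on an unstable
divisor. This contradicts $\phi(E\oplus F)\neq0$.
\end{proof}

We keep this normalization, which is preserved by duality, and put
$$
\delta=\theta(e)>0,\qquad r=\langle e,d-e\rangle\geq0,\qquad
m=-\langle d-e,e\rangle-1\geq1.
$$
Call $U\in R$ {\em almost stable} if $\theta(W)>-\delta$ for all
$W\subset U$. This is an open condition. An extension of $F$ by $E$ always
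has $E$ as subrepresentation.

\begin{lemma}\label{lm:extensions}
Let $M$ be stable, $E\subset M$ of dimension $e$, and $F=M/E$.

{\rm (i)} Every non-split extension of $F$ by $E$ is almost stable.

\noindent If $M\in R^\circ$, then moreover:

{\rm (ii)} $\theta$ is negative on the proper non-zero quotients of $E$,
and positive on the proper non-zero subrepresentations of $F$. Both $E$
and $F$ are bricks, and every non-zero map from $E$ to a stable
representation is injective;

{\rm (iii)} every non-split extension of $F$ by $E$ is stable.
\end{lemma}

\begin{proof}
Let $W$ be a subrepresentation of a non-split extension. Put $W'=W\cap E$,
and let $W''$ be the image of $W$ in $F$. Note that $W''=F$ forces
$W'\neq0$. By the stability of $M$, we have $\theta(W')>0$ unless $W'=0$,
and $\theta(W'')>-\delta$ unless $W''=F$. This gives (i).

If $M\in R^\circ$, then $\theta>\delta$ on all its proper non-zero
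subrepresentations of dimension different from $e$. This gives the signs in
(ii), and the other assertions of (ii) follow by looking at images of maps.
For (iii), either $W''\neq F$, and then $\theta(W'')\geq0$, or $W''=F$, and
then $\theta(W')\geq\delta$. In both cases $\theta(W)\geq0$.
\end{proof}

\begin{proposition}\label{prop:brick}
Let $\Sigma$ be an irreducible component of $R\setminus R^s$ which contains
an almost stable point. Then the general point of $\Sigma$ is a brick.
\end{proposition}

\begin{proof}
Put $\kappa=\codim\Sigma$. A general $U\in\Sigma$ is almost stable, and it
has a subrepresentation of dimension $w$ only if $\Sigma\subset R_w$. When
$\theta(w)<0$ this means that $\Sigma=R_w$. By \eqref{eq:codim},
\begin{equation}\label{eq:negative}
\ext(W,U/W)\geq\kappa\quad\text{if $W\subset U$ and $\theta(W)<0$.}
\end{equation}
Choose $a$ with $R_a=\Sigma$ and $\theta(a)$ minimal, so that
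$-\delta<\theta(a)<0$. We may take for $U$ a general extension of $B$ by
$A$, where $(A,B)$ is a general pair of dimensions $a,d-a$. Then
$\ext(A,B)=\kappa$. By minimality, $\theta$ is negative on the non-zero
quotients of $A$ and positive on the non-zero subrepresentations of $B$.
Hence $\Hom(A,B)=0$. Since $\theta(B)<\delta$, the vector $d-a$ is not
generic, so $\Ext(B,A)\neq0$ and the extension does not split.

Suppose that $A=A_1\oplus A_2$ non-trivially. By (K2) and
\eqref{eq:negative}, $\ext(A_j,B)\geq\ext(A_j,U/A_j)\geq\kappa$ for both
$j$, which is absurd. So $A$ is a brick, and by duality so is $B$. It
remains to prove that $\Hom(B,A)=0$.

Suppose not, and choose $u:B\to A$ non-zero with image $I$ of minimal
dimension. Then $I$ is a brick. Duality changes the sign of $\theta(I)$, so
we may assume that $-\delta<\theta(I)<0$. Put $C=A/I$, and let
$\xi\in\Ext(C,I)$ be the class of $A$. As $A$ is general, $\Ext(I,C)=0$.

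\smallskip
{\sl Step 1: $\xi$ spans $\Ext(C,I)$.} By \eqref{eq:negative},
$$
\kappa\leq\ext(I,U/I)\leq\ext(I,B)\leq\ext(A,B)=\kappa.
$$
Therefore $\Ext(C,B)\to\Ext(A,B)$ is zero. Since $\Ext(C,B)$ surjects onto
$\Ext(C,I)$, the map $\Ext(C,I)\to\Ext(A,I)$ is zero too. So $\Ext(C,I)$ is
the image of $\End(I)=\CC$.

\smallskip
{\sl Step 2: $\Ext(B,I)\neq0$.} Lift $\xi$ to an extension
$0\to B\to W\to C\to0$. The connecting map $\Hom(B,I)\to\Ext(C,I)$ is
surjective by step 1, so $\Ext(W,I)\cong\Ext(B,I)$. But
$\dim W=d-\dim I$ is not generic, because $\theta(W)<\delta$.

\smallskip
{\sl Step 3: deforming $u$.} The triples $(A,B,u)$ with $u$ of given rank
at each vertex form a vector bundle over a homogeneous space. By generic
smoothness, for every first order deformation $B_\varepsilon$ of $B$, the
map $u$ extends to $B_\varepsilon\to A\otimes\CC[\varepsilon]$, with flat
image $I_\varepsilon$. In particular the composition
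$$
\Ext(B,B)\twoheadrightarrow\Ext(B,I)\to\Ext(B,A)
$$
vanishes. So the second map is zero, and
\begin{equation}\label{eq:same}
\ext(B,C)=\ext(B,A)>0.
\end{equation}
If $\Hom(I,C)=0$ or $\Ext(I,I)=0$, the deformation $I_\varepsilon$ would be
trivial. Then the first map would vanish as well, against step 2. So
$\langle I,C\rangle>0$, and $I$ is not exceptional.

\smallskip
{\sl Step 4.} Now $C\neq0$, so $\xi\neq0$, and lemma \ref{lm:roots} shows
that $C$ is exceptional. The long exact sequences give $\Ext(C,A)=0$ and
$\hom(A,C)=1+\hom(I,C)\geq2$. By (HR), every non-zero $v:A\to C$ is
surjective. By \eqref{eq:same}, it then induces an isomorphism
$v_*:\Ext(B,A)\to\Ext(B,C)$. But $\det v_*$ is a homogeneous polynomial of
positive degree in at least two variables, so it has a non-trivial zero.
This contradiction finishes the proof.
\end{proof}

\section{Families over surfaces}\label{sct:surfaces}

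We begin with a local inequality for vector bundles. Bounds of this type
go back to Wahl \cite{Wa} and Buchdahl \cite{Bu}.

\begin{lemma}\label{lm:blowup}
Let $\pi:\tilde S\to S$ be the blow-up of a smooth projective surface at a
point, with exceptional curve $D$. Let $\cal V$ be a vector bundle on
$\tilde S$ with $\cal V|_D=\bigoplus\OO(a_i)$, and put
$\cal V'=(\pi_*\cal V)^{\vee\vee}$. Then
$\Delta:=\ch_2(\cal V')-\ch_2(\cal V)\geq0$. If some $a_i\geq2$, then
$\Delta\geq3/2$.
\end{lemma}

\begin{proof}
For any bundle $\cal G$ on $\tilde S$,
$$
\chi\bigl((\pi_*\cal G)^{\vee\vee}\bigr)-\chi(\cal G)\geq
{\rm length}\,R^1\pi_*\cal G\geq h^1(\cal G|_D).
$$
For both $\cal G=\cal V(D)$ and $\cal G=\cal V^\vee$, the left hand side
is $\Delta-\frac12\sum a_i$ by Riemann--Roch. The first choice gives
$\Delta\geq\frac12\sum|a_i|$. This is enough, except for the splitting type
$(2,0,\dots,0)$, where the second choice gives $\Delta\geq2$.
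\end{proof}

For a family $\cal M$ over a smooth projective surface $S$, define
$$
q(\cal M)=\int_S\ch_2\bigl(C^1(\cal M,\cal M)-C^0(\cal M,\cal M)\bigr).
$$
If $\cal M$ is stable, then $q(\cal M)=\ch_2(T_X)\cdot g_*[S]$ by
\eqref{eq:tangent}.

\begin{proposition}\label{prop:loss}
Assume that $\ch_2(X)$ is positive. Let $\cal M$ be a family of almost
stable representations over $S$, with finitely many unstable fibres.

{\rm (i)} If $q(\cal M)\leq1$, then $\cal M$ is stable.

{\rm (ii)} If $q(\cal M)\leq0$, then moreover $\dim g(S)\leq1$.
\end{proposition}

\begin{proof}
Assertion (ii) follows from (i). Let $\bar S\subset S\times X$ be the
closure of the graph of $g$, and let $\nu$ be the number of unstable
fibres. For (i) it suffices to prove that
\begin{equation}\label{eq:loss}
q(\cal M)-\ch_2(T_X)\cdot\bar S\geq\tfrac32\,\nu.
\end{equation}

We first localize the left hand side. Let $\bar R\subset R\times X$ be the
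closure of the graph of $R^s\to X$. For the tautological family on $R$ the
bundles $C^0,C^1$ are trivial, so \eqref{eq:tangent} is a stable
trivialization of the pull-back of $T_X$ to $R^s$. It lifts $-\ch_2(T_X)$
to a localized Chern character $\lambda\in H^4(\bar R,R^s;{\mathbb Q})$
(see \cite{Iv}).

Let $h:{\mathbb B}\to R$ be holomorphic near a closed ball in $\CC^2$, with
finitely many unstable points, all interior. The closure
$\Gamma_h\subset{\mathbb B}\times X$ of the graph of the induced map to $X$
maps to $\bar R$. Put $\ell(h)=\langle\lambda,[\Gamma_h]\rangle$; it is a
sum of contributions of the unstable points. By excision, the left hand
side of \eqref{eq:loss} is the sum of the numbers $\ell(h)$, where $h$ is
obtained by trivializing the bundles $\cal M_x$ near an unstable point $p$.
We must show that $\ell(h)\geq3/2$.

Suppose first that $h(p)$ is a brick. The cokernel $\cal T$ of $C^0\to C^1$
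is then locally free near $p$, and it extends $g^*T_X$. The map $g$ is not
regular at $p$, because this point is an isolated common zero of the
semi-invariants which define it. Resolve $g$ near $p$ by a minimal sequence
of blow-ups. The last exceptional curve is not contracted, so the pull-back
of $T_X$ has a summand of degree at least $2$ on it. Now blow down one curve
at a time, taking double duals. The last bundle is $\cal T$, so $\ell(h)$
is the sum of the numbers $\Delta$ of lemma \ref{lm:blowup}. (These numbers
are local, so we may extend the bundle arbitrarily to a projective
surface.) Thus $\ell(h)\geq3/2$.

In general, shrink $\mathbb B$ so that its image meets only those
components of $R\setminus R^s$ which contain $h(p)$. They have codimension
at least two, because $p$ is an isolated unstable point. By proposition
\ref{prop:brick}, the non-bricks on them form a set $Y$ of codimension at
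least three in $R$. Let $\Sigma$ be one of these components, and let $s,t$
be algebraic local coordinates centered at $p$. Consider the maps
$$
h-h(p)+z+sv+tv',\qquad(z,v,v')\in\Sigma\times R\times R.
$$
For general parameters the value at $p$ is an unstable brick. The other
values avoid $Y$, by a dimension count. Hence there is a one-parameter
deformation $h_\varepsilon$ of $h=h_0$ such that, for small
$\varepsilon\neq0$, the map $h_\varepsilon$ has at least one unstable value
and all its unstable values are bricks. By the first case,
$\ell(h_\varepsilon)\geq3/2$.

The limit of the cycles $[\Gamma_{h_\varepsilon}]$ is $[\Gamma_h]+\beta$,
where $\beta$ is an effective $2$-cycle on $\{p\}\times X$. The pairing
with $\lambda$ is constant in this family, because its support stays away
from the boundary of $\mathbb B$. Therefore
$$
\ell(h)=\ell(h_\varepsilon)+\ch_2(T_X)\cdot\beta\geq\tfrac32.\qedhere
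$$
\end{proof}

\section{First application: one of the two terms is rigid}\label{sct:first}

Throughout this section we assume that $\ch_2(X)$ is positive. The next
lemma transfers the computation $(\star)$ to $X$. `Almost all' means all
but finitely many.

\begin{lemma}\label{lm:scroll}
Let $\cal M$ be a stable family over $\PP^1$, let $\cal E$ be a subfamily
of dimension $e$, and put $\cal F=\cal M/\cal E$. Suppose that:

{\rm (a1)} for almost all $c\in\PP^1$, we have $\Ext(E_c,F_c)=0$ and every
non-split extension of $F_c$ by $E_c$ is stable;

{\rm (a2)} the sheaf $\cal Hom(\cal E,\cal F)$ of maps of representations
has degree $\leq0$;

{\rm (a3)} $\deg\cal M$ is minimal among the stable families $\cal M'$
which have a subfamily $\cal E'$ with $E'_c\cong E_c$ and
$M'_c/E'_c\cong F_c$ for almost all $c$.

\noindent Then there is one stable representation which is an extension of
$F_c$ by $E_c$ for every $c$.
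\end{lemma}

\begin{proof}
Each $M_c$ is a brick, so $\Hom(F_c,E_c)=0$. The spaces $\Ext(F_c,E_c)$
therefore form a vector bundle $\cal A$ of rank $m+1$, and $\cal M$ defines
a nowhere vanishing section $\sigma$ of it. On the bundle $\PP(\cal A)$ of
lines there is a universal extension
$$
0\to\cal E\otimes\OO(1)\to\cal U\to\cal F\to0,
$$
since the local ones have no automorphisms and hence glue. Its fibres are
almost stable, by lemma \ref{lm:extensions}(i).

A line subbundle of $\cal A$ of degree $a$ gives a family over $\PP^1$ of
degree $\deg\cal M-a\delta$, whose general fibre is stable by (a1). So (a3)
forces $a\leq0$. It follows that
$$
\cal A=\OO\sigma\oplus\OO(-b_1)\oplus\dots\oplus\OO(-b_m),
\qquad0\leq b_1\leq\dots\leq b_m.
$$
Let $S\subset\PP(\cal A)$ be the scroll spanned by the first two summands.
The unstable points of $\cal U|_S$ lie on finitely many rulings, and each
ruling contains the stable point $\sigma(c)$. So they are finite in number.

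Let $b$ be the degree of $C^0(\cal E,\cal F)-C^1(\cal E,\cal F)$, a class of
rank $r$. The cokernel of $C^0(\cal E,\cal F)\to C^1(\cal E,\cal F)$ is
torsion by (a1), so $b\leq0$ by (a2). Since $c_1(\OO(1))^2=b_1$ on $S$,
$$
q(\cal U|_S)=\frac{m+1}2\,b_1-\sum_jb_j-\frac r2\,b_1+b
\leq\frac{1-m-r}2\,b_1\leq0.
$$
By proposition \ref{prop:loss}, $\cal U|_S$ is stable and maps $S$ to a
subvariety of dimension at most one. Every ruling has degree $\delta>0$, so
all the rulings have the same image. Any point of this image has the
required property.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $E\subset M\in R^\circ$ have dimension $e$, and put $F=M/E$. Then $E$
or $F$ is exceptional.
\end{proposition}

\begin{proof}
Both are bricks, so the assertion depends only on $e$. Suppose that neither
is exceptional.

\smallskip
{\sl The case $r=0$.} Consider the linear subspace of $R$ formed by the
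representations which preserve the graded vector space underlying $E$. The
orbit of $E$ is not dense, and has the largest possible dimension. So, along
a general line through $M$ in this subspace, each isomorphism class of
$E_c$ occurs only finitely often. The line gives a stable family over
$\PP^1$ and a subfamily satisfying (a1), with $\Hom(E_c,F_c)=0$ for almost
all $c$.

Replace this pair by one of minimal degree, as in (a3). Lemma
\ref{lm:scroll} gives a representation $N$ which contains every $E_c$, with
quotient $F_c$. Almost all the $E_c$ are isolated points in the projective
scheme of subrepresentations of $N$, because $\Hom(E_c,F_c)=0$. As there
are infinitely many of them, this is absurd.

\smallskip
{\sl The case $r>0$.} By lemma \ref{lm:extensions}(ii), a non-zero map
$E\to F$ is injective or surjective. By duality we may assume that it is
injective. It then induces a surjection $\Ext(F,E)\to\Ext(E,E)\neq0$. After
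replacing $M$ by a general extension of $F$ by $E$, the connecting map
$\Hom(E,F)\to\Ext(E,E)$ is therefore non-zero, and $\hom(E,M)\leq r$.

The subrepresentations of $M$ of dimension $e$ form a variety of dimension
$r$, while those isomorphic to $E$ depend on at most $r-1$ parameters. So
there is one, $E'$, which is not isomorphic to $E$. Lemma
\ref{lm:extensions}(ii) shows that $\Hom(E,E')=\Hom(E',E)=0$. It shows also
that the non-zero map $E'\to F$ is injective, because $E'$ is smaller than
$F$. Thus $E\oplus E'\subset M$; let $K\neq0$ be the quotient. As $M$ is a
brick, $\Hom(K,M)=0$, and hence $\ext(K,E)=\ext(K,E')$. For the same reason
the components $\xi\in\Ext(K,E)$ and $\xi'\in\Ext(K,E')$ of the class of
$M$ are non-zero.

Suppose that $\ext(K,E')=1$. We have
$\langle E',K\rangle=r-\langle e,e\rangle>0$, so lemma \ref{lm:roots},
applied to $0\to E'\to F\to K\to0$, shows that $K$ is exceptional. Then
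$$
\langle F,F\rangle=\langle E',F\rangle+\langle K,E'\rangle+
\langle K,K\rangle=r>0,
$$
and $F$ is exceptional, against our assumption.

We can therefore choose projective lines in $\PP\Ext(K,E)$ and
$\PP\Ext(K,E')$ through $\xi$ and $\xi'$. Over their product we have the
family
$$
0\to E\otimes\OO(1,0)\,\oplus\,E'\otimes\OO(0,1)\to\cal U\to K\otimes\OO\to0.
$$
The quotient $F_{\alpha'}=U_{\alpha,\alpha'}/E$ does not depend on $\alpha$.
Since $\Hom(E',E)=0$, the map $\Ext(K,E)\to\Ext(F_{\alpha'},E)$ is
injective, so $U_{\alpha,\alpha'}$ is a non-split extension of
$F_{\alpha'}$ by $E$. By lemma \ref{lm:extensions}(iii), it is stable for
$\alpha'=\xi'$, and symmetrically for $\alpha=\xi$. These two rulings form
an ample divisor, so the unstable fibres are finite in number. They are
almost stable, by lemma \ref{lm:extensions}(i) applied to
$U_{\xi,\alpha'}$.

Only the line bundles $\OO(1,-1)$ and $\OO(-1,1)$ contribute to
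$q(\cal U)$, and we find $q(\cal U)=2\langle e,e\rangle\leq0$. By
proposition \ref{prop:loss}, $\cal U$ defines a morphism whose image has
dimension at most one. But the pull-back of $L$ is the ample bundle
$\OO(\delta,\delta)$, a contradiction.
\end{proof}

\section{Second application: the classification}\label{sct:second}

\begin{theorem}\label{thm:main}
Let $X$ be a projective fine quiver moduli space of dimension $n\geq2$.
Then $\ch_2(X)$ is positive if and only if $X$ is isomorphic to $\PP^n$, or
to $Gr(k,2k)$ or $Gr(k,2k+1)$ for some $k\geq2$.
\end{theorem}

Before the proof we recall the case of Grassmannians, which is due to
\cite{dJS1}. If $\cal W$ is the tautological subbundle on $Gr(k,N)$, the
tangent bundle has class $N\cal W^*-\cal W\otimes\cal W^*$, so
$$
\ch_2(T_{Gr})=(N-2k)\ch_2(\cal W^*)+c_1(\cal W^*)^2.
$$
For $2\leq k\leq N-2$, the cone of effective surfaces is spanned by the two
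types of planes. On them $\ch_2$ takes the values
\begin{equation}\label{eq:planes}
1\pm\tfrac12(N-2k).
\end{equation}
So the Grassmannians with positive $\ch_2$ are exactly those listed in the
theorem.

\begin{proof}[Proof of theorem \ref{thm:main}]
Assume that $\ch_2(X)$ is positive; we must show that $X$ is a
Grassmannian. By proposition \ref{prop:rigid} and duality, we may assume
that $e$ is the dimension vector of an exceptional representation $E$. It
is unique up to isomorphism, since its orbit is open. Every $M\in R^\circ$
satisfies $\Ext(E,M)=0$ and $\hom(E,M)=r+1=:k$.

\smallskip
{\sl Step 1: the Grassmannian attached to $M\in R^\circ$.} In the derived
category of representations, let $Z$ be the cone of the evaluation map
$\Hom(E,M)\otimes E\to M$. Then ${\rm RHom}(E,Z)=0$. Put
$V=\Hom(Z,E[1])$. For a subspace $W\subset V$, define $M_W$ by the triangle
$$
W^*\otimes E\to M_W\to Z\to W^*\otimes E[1].
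$$
We have ${\rm RHom}(E,M_W)=W^*$, and the first arrow is the evaluation map.
So $M_W$ determines $Z$, and it determines $W$ up to the action of
$\Aut(Z)$. The map $\Hom(E,M)^*\to V$ is injective, because $E$ is not a
direct summand of $M$. Thus $M=M_{W_0}$ for some $W_0\in Gr:=Gr(k,V)$.

A non-zero map $E\to M_W$ defines a hyperplane $W'\subset W$, and its cone
is $M_{W'}$ by the octahedral axiom. Moreover $\Hom(M_{W'},E[1])=V/W'$, and
the extension defined by $v\notin W'$ is $M_{W'+\CC v}$. In particular
$N:=\dim V=k+m>k$. Call two points of $Gr$ {\em adjacent} if they contain a
common subspace of dimension $k-1$. By lemma \ref{lm:extensions}(ii) we
obtain:

\smallskip
\noindent$(\star\star)$ {\it If $M_W$ is a stable representation, the
objects attached to the points adjacent to $W$ are the non-split extensions
of $M_W/\iota(E)$ by $E$, for all the embeddings $\iota:E\to M_W$.}
\smallskip

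To put the $M_W$ in a family, represent $Z$ by a bounded complex of
projectives, and lift $V$ linearly to chain maps. Taking cones gives a
complex of families over $Gr$, of class $\cal W^*\otimes E+Z$. Over the open
set where $M_W$ is concentrated in degree zero, it is quasi-isomorphic to a
family $\cal M$. We have $\langle E,Z\rangle=0$ and
$\langle Z,E\rangle=-(m+1)-r=-N$. So, up to trivial bundles,
\begin{equation}\label{eq:class}
C^1(\cal M,\cal M)-C^0(\cal M,\cal M)=N\cal W^*-\cal W\otimes\cal W^*=T_{Gr}.
\end{equation}

\smallskip
{\sl Step 2: all the $M_W$ are stable.} Let $\Omega\subset Gr$ be the open
set where $M_W$ is a stable representation. Call $W$ {\em good} if it lies
in $\Omega$ together with all the adjacent points. By $(\star\star)$ and
lemma \ref{lm:extensions}(iii), $W_0$ is good. Any two points of $Gr$ are
joined by a chain of adjacent ones, so it suffices to prove that a point
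$W_1$ adjacent to a good point $W$ is good.

Suppose that $W_2\notin\Omega$ is adjacent to $W_1$. It is not adjacent to
$W$, so
$$
\dim(W\cap W_2)=k-2,\qquad W\cap W_2\subset W_1\subset W+W_2.
$$
The subspaces between $W\cap W_2$ and $W+W_2$ form a quadric $Gr(2,4)$, and
those adjacent to $W$ form a hyperplane section of it. In this quadric, the
line through $W_1$ and $W_2$ lies on one plane of each type. By
\eqref{eq:planes}, one of these planes, $\Pi$, satisfies
$\ch_2(T_{Gr})\cdot\Pi\leq1$.

Every point of $\Pi$ is adjacent to $W_1\in\Omega$. By $(\star\star)$ and
lemma \ref{lm:extensions}(i), the family $\cal M$ is defined over the whole
of $\Pi$, with almost stable fibres. The set $\Pi\setminus\Omega$ is
finite, because it misses a hyperplane section. By \eqref{eq:class},
$q(\cal M|_\Pi)\leq1$. Proposition \ref{prop:loss}(i) now gives
$\Pi\subset\Omega$, a contradiction.

We have obtained a morphism $Gr\to X$. It is finite, since $L$ pulls back
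to $(\det\cal W^*)^\delta$. Its fibres are the orbits of $\Aut(Z)$. This
group is connected, being the group of units of a finite dimensional
algebra, so the morphism is injective. Call its image the {\em leaf}
$\Lambda(M)$. Each point of a leaf determines $Z$, so two leaves which meet
are equal.

\smallskip
{\sl Step 3: there is only one leaf.} Let $\{M^0_c\}$ be a line in $R$
through $M$. For almost all $c$ we have $M_c^0\in R^\circ$, and we put
$\Lambda_c=\Lambda(M_c^0)$. Consider the stable families over $\PP^1$ whose
fibre at $c$ belongs to $\Lambda_c$ for almost all $c$. The line provides
one of them. Choose one, $\cal N$, of minimal degree.

The sheaf $\cal H=\cal Hom(E,\cal N)$ is a subbundle of $C^0(E,\cal N)$ of
rank $k$. Let $\OO(a)$ be a summand of $\cal H$ of the largest degree. The
map $\cal E:=E\otimes\OO(a)\to\cal N$ is non-zero on every fibre, hence
injective on every fibre by lemma \ref{lm:extensions}(ii). Put
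$\cal F=\cal N/\cal E$. Since $E$ is exceptional,
$$
\cal Hom(\cal E,\cal F)=\cal H(-a)/\OO,
$$
and this bundle has degree $\leq0$. For almost all $c$ we have
$\Ext(E,N_c)=0$, and so $\Ext(E,F_c)=0$. By $(\star\star)$ and step 2, the
non-split extensions of $F_c$ by $E$ are stable and belong to $\Lambda_c$.
So (a1)--(a3) hold.

Lemma \ref{lm:scroll} gives a point common to almost all the $\Lambda_c$.
These leaves are therefore equal to a single leaf $\Lambda$. As $\Lambda$
is closed, it contains the images of all the stable points of the line. In
particular $\Lambda=\Lambda(M)$. The line through $M$ was arbitrary, so
$\Lambda(M)=X$. The morphism $Gr\to X$ is bijective and $X$ is smooth, so
it is an isomorphism.
\end{proof}

\begin{corollary}
Let $X$ be a projective fine quiver moduli space.

{\rm (i)} If $X$ has Picard number at least two, it contains a surface $S$
with $\ch_2(T_X)\cdot S\leq0$. In particular it is not $2$-Fano.

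{\rm (ii)} If $\dim X\geq3$, and $\ch_2(T_X)$ and $\ch_3(T_X)$ are positive
on all surfaces and threefolds respectively, then $X$ is a projective
space.
\end{corollary}

\begin{proof}
The varieties in the theorem have Picard number one, which gives (i). For
(ii), in terms of Schubert classes,
$$
\ch_3(T_{Gr})=N\ch_3(\cal W^*)=\tfrac N6(\sigma_3-\sigma_{2,1}+\sigma_{1,1,1}).
$$
For $2\leq k\leq N-2$, this class is negative on the Schubert variety dual
to $\sigma_{2,1}$.
\end{proof}

{\sl What is missing for arbitrary Fano manifolds?\,} The scroll of lemma
\ref{lm:scroll} is built on a curve of minimal degree, which may lie in a
very special part of $X$. One has to know that the minimal rational curves
through its points are still unobstructed. Here this followed from the
vanishing of $\Ext(E,M)$, a condition which is preserved along the leaves.
We do not know a substitute for this argument on a general Fano manifold.

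\end{document}
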